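\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\LARGE Local energy distributions and\\[2mm] Hamilton-connectedness of Kneser graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that in every connected Kneser graph other than the Petersen graph, any two vertices are the ends of a Hamilton path. The same follows for generalized Johnson graphs. The main tool is the local energy distribution of the periodic box-ball system, whose orbits form a cycle factor of the Kneser graph.
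\end{abstract}

\section{Introduction}
The Kneser graph $K(n,k)$, where $n\ge 2k+1$, has the $k$-subsets of an $n$-set as its vertices, and two subsets are adjacent when they are disjoint. These graphs are a standard test for Lov\'asz's problem on Hamilton paths in vertex-transitive graphs. It was conjectured in the 1970s that all of them, except the Petersen graph $K(5,2)$, have a Hamilton cycle. Chen \cite{Ch} proved this for $n\ge3k$. M\"utze, Nummenpalo and Walczak \cite{MNW} settled $n=2k+1$, which also gives $n=2k+2$ by a construction of Johnson \cite{Jo}. Merino, M\"utze and Namrata \cite{MMN} settled all remaining cases (see \cite{Mu2} for the history).

The proof in \cite{MMN} starts from a permutation $T$ of the vertices, defined by matching brackets, and studies its orbits through a system of ``gliders''. This permutation is the time evolution of the periodic box-ball system \cite{YT}, and the gliders are its solitons. The orbits can therefore be studied by the methods developed for that system \cite{YYT,KTT}.

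A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path, and one asks next whether Kneser graphs have this stronger property. It is known for the ordinary Johnson graphs \cite{JR,Al}, and its bipartite analogue is known for the middle levels graphs \cite{GMM}. General criteria based on degrees or expansion require a large degree and miss the sparsest Kneser graphs. A Hamilton cycle does not help directly either: when $n-2k$ is bounded, the diameter grows linearly with $k$, so distant ends cannot be reached by changing a bounded number of edges. To our knowledge the question has been open.

The first aim of this paper is to answer it for all $n$ and $k$ (Theorem \ref{th:main}). We use an idea of Sakamoto \cite{Sa}: the differences of the local energies of carriers with capacities $l$ and $l-1$ form a table of zeros and ones, from which the solitons can be read even while they collide. In our setting the table shows that a small soliton is exposed, outside all other solitons, more often than a given site is idle. Comparing these two frequencies gives, in each orbit, a place where it can be attached to an orbit closer to the one-soliton states. The table also classifies the orbits of the last two-soliton states. This reduces the problem to a graph on $n$ vertices, where the ends of the path can be chosen freely. The argument covers $n\ge2k+3$ and does not use the theorem of \cite{MMN}. The two remaining families need separate constructions, which build on \cite{MNW} and \cite{Jo}.

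The second aim is to extend the result to generalized Johnson graphs (Theorem \ref{th:johnson}). This strengthens the conjecture of Chen and Lih \cite{CL} that these graphs are Hamiltonian, which was proved in \cite{MMN}.

Section \ref{sec:bbs} recalls the periodic box-ball system and its energy functions. Section \ref{sec:main} develops the local energy distribution and states the theorems. Section \ref{sec:proof} proves them, and Section \ref{sec:sum} is a summary. The families $n=2k+1$ and $n=2k+2$ are treated in Appendices \ref{app:odd} and \ref{app:even}.

\section{Periodic box-ball system and energy functions}\label{sec:bbs}
Put $p=n-2k\ge1$. We identify a $k$-subset of $\Z/n\Z$ with its indicator function, an $n$-periodic word $x=(x_i)_{i\in\Z}$ in the letters $0$ and $1$. All changes of words are made periodically, and all objects are counted per period.

Read $1$ as an opening bracket and match it with a later $0$ in the usual way. Every $1$ is matched, and $p$ zeros remain unmatched. We call their sites \emph{free}, and we reserve the name \emph{closing bracket} for the matched zeros. The word between two consecutive free sites, possibly empty, is a \emph{forest}. It is a concatenation of \emph{trees} $1F0$, in which the first and last letters are matched with each other and form the \emph{root}. A \emph{leaf} is a factor $10$. The \emph{height} of a tree or forest is its largest depth of nesting. Let $s(x)$ be the largest height of a tree of $x$, and let $N(x)$ be the number of leaves.

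To \emph{erase a root} means to change its $1$ into $0$. Its two sites become consecutive free sites, and the other matched pairs are unchanged. Conversely, changing a free $0$ into $1$ puts a root around the forest that follows it.

The time evolution $T(x)$ is the word whose ones are at the closing brackets of $x$. Thus $x$ and $T(x)$ are adjacent in $K(n,k)$. The \emph{mirror image} $\iota x$ is defined by $(\iota x)_i=T(x)_{-i}$. Its bracket pattern is that of $x$ reflected at site $0$, so $T(\iota x)_i=x_{-i}$. Hence $\iota^2=\mathrm{id}$ and $T\iota T=\iota$. In particular $T$ is a permutation, and $\iota$ maps $T$-orbits to $T$-orbits.

The combinatorial $R$ on $B_l\otimes B_1$ describes a carrier of capacity $l\ge0$ passing one site. Its load after site $i$ satisfies
\begin{equation}\label{eq:carrier}
W_l(i)=\begin{cases}\min(W_l(i-1)+1,\,l)&\text{if }x_i=1,\\ \max(W_l(i-1)-1,\,0)&\text{if }x_i=0.\end{cases}
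\end{equation}
There is exactly one $n$-periodic solution with values in $\{0,\dots,l\}$. Indeed, the passage over one period is a monotone map of this set, so it has a fixed point. Of two periodic solutions, one lies above the other. The upper one vanishes somewhere, since otherwise it would lose at least $p$ per period, and from there on the two agree.

The energy function of the combinatorial $R$ gives the \emph{local energy}
\[
E_{l,i}=\begin{cases}1&\text{if }x_i=1\text{ and }W_l(i-1)<l,\\0&\text{otherwise.}\end{cases}
\]
These formulas are all that we need from crystal theory.

\section{Local energy distribution and Hamilton paths}\label{sec:main}

\begin{definition}
Following \cite{Sa}, the \emph{local energy distribution} of $x$ is the table with entry $E_{l,i}-E_{l-1,i}$ in row $l\ge1$ and column $i$. Let $N_l$ be the sum of row $l$ over a period, and put $p_l=n-2(N_1+\dots+N_l)\ge p$. A \emph{frame} is a choice of functions $U_l:\Z\to\Z$ with
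\[
U_l(i)-U_l(i-1)=E_{l,i}-E_{l-1,i},
\]
where $U_l=0$ if row $l$ vanishes. Put
\[
\xi_l(i)=i+W_l(i)-2\sum_{m\le l}U_m(i).
\]
This function stays constant at the sites where $W_l$ changes and increases by one at the other sites. Given $j\in\Z$, let $i$ be the first site with $\xi_l(i)=j$, and define
\[
x^{[l]}_j=x_i,\qquad \nu_l(j)=U_l(i)-U_{l+1}(i).
\]
\end{definition}

The jumps of $\nu_l$ record the solitons of size $l$. The next proposition is a form of the known linearization of the box-ball system \cite{KTT}. The passage from $x$ to $x^{[1]}$ is the $10$-elimination of \cite{YYT}, and the functions $\nu_l$ are close to the slot decomposition \cite{FNRW} and the seat numbers \cite{MSSS}. We prove the version that we need.

\begin{proposition}\label{pr:led}
Let $s=s(x)$, and fix a frame.
\begin{enumerate}
\item The entries of the table are $0$ or $1$, and the nonzero rows are the first $s$. The word $x^{[l]}$ has period $p_l$ and is obtained from $x$ by deleting all leaves, $l$ times in succession.
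\item The function $\nu_l$ is nondecreasing, and $\nu_l(j+p_l)=\nu_l(j)+N_l-N_{l+1}$. The functions $\nu_1,\dots,\nu_s$ determine $x$ and the frame. Adding constants $a_l$ to $U_l$, with $a_{s+1}=0$, replaces $\nu_l(j)$ by
\[
\nu_l\bigl(j+2(a_1+\dots+a_l)\bigr)+a_l-a_{l+1}.
\]
\item The word $y=T(x)$ has the same $N_l$ as $x$. It has a frame with $U^y_1=U_1-x$ for which
\[
y^{[l]}_{j+l}=T(x^{[l]})_j,\qquad \nu^y_l(j+l)=\nu_l(j).
\]
\item Suppose that $j$ is free in $x^{[l]}$ and $\nu_l(j+1)>\nu_l(j)$. Then the first site $i$ with $\xi_l(i)=j$ is free in $x$. The forest following $i$ has a tree of height at least $l$, and the first such tree has height exactly $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $s$, allowing all periods. The zero word is trivial. Write $\xi=\xi_1$, $x'=x^{[1]}$ and $D=U_1-x$, and mark the quantities belonging to $x'$ by a prime.

Since $W_1=x$, the first row marks the ends of the factors $01$. The function $\xi$ increases exactly where $x_i=x_{i-1}$. So $x'$ is $x$ with the first letter of each run removed, and it has period $p_1$ and $k-N_1$ ones. Checking the four values of $x_{i-1}x_i$ in \eqref{eq:carrier} and using uniqueness, we get
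\[
W_{l+1}(i)=x_i+W'_l(\xi(i)).
\]
Hence, for $l\ge1$, row $l+1$ of $x$ vanishes at the first letter of each run, and at the other sites it is row $l$ of $x'$. Thus $U'_l(\xi(i))=U_{l+1}(i)$ defines a frame of $x'$, and
\begin{equation}\label{eq:rec}
\xi_{l+1}=\xi'_l\circ\xi,\qquad x^{[l+1]}=x'^{[l]},\qquad \nu_{l+1}=\nu'_l .
\end{equation}

(1) Call a site \emph{surviving} if it is not in a leaf, and put $\eta(i)=i-2D(i)$. If a surviving site $i$ carries $0$, then so does $i-1$, and $\eta(i)=\xi(i)$. If it carries $1$, then so does $i+1$, and $\eta(i)=\xi(i+1)$. So $\eta$ is an increasing bijection from the surviving sites to $\Z$, and
\begin{equation}\label{eq:eta}
x'_{\eta(i)}=x_i,\qquad \nu_1(\eta(i))=D(i)-D'(\eta(i)).
\end{equation}
Therefore $x'$ is $x$ with its leaves deleted. This deletion preserves the free sites and the other matched pairs, and it lowers the height of each tree by one. Now (1) follows by induction.

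(2) The sites with $\xi(i)=j$ form an alternating block which begins with the letter $x'_j$ and ends with the letter $x'_{j+1}$. The difference $\nu_1(j+1)-\nu_1(j)$ is the number of factors $01$ in this block, reduced by one if $x'_jx'_{j+1}=01$. So it is nonnegative. The block begins at the site $j-x'_j+2\nu_1(j)+2U'_1(j)$. Hence $x'$, its frame and $\nu_1$ determine $x$ and its frame, and we conclude by \eqref{eq:rec}. The two formulas in (2) follow directly from the definition.

(3) A leaf of $x$ becomes a factor $01$ of $y$. Every factor $01$ of $y$ arises in this way, because a closing bracket cannot follow a free site. Since $D$ counts the leaves of $x$, we may take $U_1^y=D$. Let $i$ be a surviving site. If $y_i=1$, then $y_{i-1}=1$ and $\xi^y(i)=\eta(i)+1$. If $y_i=0$, then $y_{i+1}=0$ and $\xi^y(i+1)=\eta(i)+1$. Hence
\[
y'_{\eta(i)+1}=y_i=T(x')_{\eta(i)}.
\]
Take the frame of $T(x')$ given by induction, shift it by one site, and use it for $y'$. Then $\nu^y_1(\eta(i)+1)=D(i)-D'(\eta(i))$, which equals $\nu_1(\eta(i))$ by \eqref{eq:eta}. The assertions for $l>1$ follow from \eqref{eq:rec}.

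(4) For $l=1$, the first site of the block is free by \eqref{eq:eta}, and the jump of $\nu_1$ forces the block to begin with $010$. For $l>1$, apply the assertion to $x'$ and restore the leaves.
\end{proof}

\begin{example}
Let $n=13$, $k=5$ and $U_l(0)=0$. The table below shows a word, its local energy distribution (with zeros omitted) and $\xi_1$.
\[
\begin{array}{c|ccccccccccccc}
i&1&2&3&4&5&6&7&8&9&10&11&12&13\\
x_i&1&1&1&0&1&0&0&0&1&0&0&0&0\\\hline
l=1&1&&&&1&&&&1&&&&\\
l=2&&1&&&&&&&&&&&\\
l=3&&&1&&&&&&&&&&\\\hline
\xi_1(i)&0&1&2&2&2&2&3&4&4&4&5&6&7
\end{array}
\]
The solitons have sizes $3,1,1$. On $j=1,\dots,7$ we have $x^{[1]}=1100000$ and $\nu_1=(0,0,1,1,2,2,2)$. For $T(x)=0001011101000$ the corresponding function is $(0,0,0,1,1,2,2)$.
\end{example}

We now state the main results.

\begin{theorem}\label{th:main}
Let $k\ge1$ and $n\ge2k+1$. The Kneser graph $K(n,k)$ is Hamilton-connected unless $(n,k)=(5,2)$.
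\end{theorem}

The exception is necessary, since the Petersen graph has no Hamilton cycle. It does have a Hamilton path between any two distinct nonadjacent vertices (see Appendix \ref{app:odd}).

The generalized Johnson graph $J(n,k,t)$ has the same vertices as $K(n,k)$, and two subsets are adjacent when they have exactly $t$ common elements.

\begin{theorem}\label{th:johnson}
Let $0\le t<k$ and $n\ge2k-t$, where $n\ge2k+1$ if $t=0$. Then $J(n,k,t)$ is Hamilton-connected unless it is the Petersen graph, that is, unless $(n,k,t)$ is $(5,2,0)$ or $(5,3,1)$.
\end{theorem}

\begin{remark}
Several ingredients of the next section come from \cite{MMN}. These are the joining of $T$-orbits by moving one matched pair, the strategy of enlarging the large solitons, the use of a fixed site and a parity rule to keep the joins apart, and the special role of the cyclic intervals. The new ingredients are the frequency argument of Lemma \ref{le:visible}, the resulting two joining rules, and the way in which all other vertices are inserted into at most two edges between intervals. The last point is what frees the ends of the path.
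\end{remark}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:johnson}}\label{sec:proof}
Write $x^t=T^t(x)$, and give these words the successive frames of Proposition \ref{pr:led}(3). We begin with three lemmas on orbits.

\begin{lemma}\label{le:freq}
For every site $i$, the set of times $t\ge0$ at which $i$ is free in $x^t$ has density $p/n$.
\end{lemma}

\begin{proof}
Let $L$ be the length of the orbit. We have $\sum_{t<L}x^t_i=U_1^0(i)-U_1^L(i)$. Both terms on the right belong to frames of the same word, so the difference is independent of $i$. Thus it equals $Lk/n$. Finally, $1-x^t_i-x_i^{t+1}$ is the indicator that $i$ is free in $x^t$.
\end{proof}

\begin{lemma}\label{le:visible}
Consider an orbit with $N_1\ge2$, and let $v$ be the largest index with $N_v\ge2$. The orbit contains a word with the following properties. Site $0$ is a closing bracket, and in some forest the first tree of height at least $v$ has height exactly $v$. If $v=1$, this tree does not contain site $0$.
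\end{lemma}

\begin{proof}
Take $x$ in the orbit. Since $N_v>N_{v+1}$, there is a $j$ with $\nu_v(j+1)>\nu_v(j)$. Put $w^t=T^t(x^{[v]})$ and
\[
\mathcal A=\{t\ge0: j\text{ is free in }w^t\},\qquad \mathcal B=\{t\ge0: 0\text{ is free in }x^t\}.
\]
For $t\in\mathcal A$, Proposition \ref{pr:led}(3) and (4), applied at $j+vt$, give a forest of $x^t$ of the required kind. By Lemma \ref{le:freq}, the sets $\mathcal A$ and $\mathcal B$ have densities $p/p_v$ and $p/n$, and $p_v<n$.

Let $\Delta(t)=|\mathcal A\cap[0,t]|-|\mathcal B\cap[0,t]|$. Summing the indicators used in Lemma \ref{le:freq} gives
\[
\Delta(t)\equiv w^0_j+w_j^{t+1}+x^0_0+x_0^{t+1}\pmod 2 .
\]
Let $t$ be the first time at which $\Delta$ reaches a given level $m\ge1$. Then $t\in\mathcal A\setminus\mathcal B$, so $w^{t+1}_j=0$ and $x_0^{t+1}=1-x_0^t$. Thus site $0$ is matched in $x^t$, and its letter alternates with $m$. Consequently the times in $\mathcal A$ at which site $0$ is a closing bracket have lower density at least
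\begin{equation}\label{eq:density}
\frac12\Bigl(\frac p{p_v}-\frac pn\Bigr)>0 .
\end{equation}
This proves the lemma for $v\ge2$.

For $v=1$, the bound \eqref{eq:density} equals $N_1p/(np_1)$. Suppose that at one of these times the tree we found contains site $0$. It then occupies the sites $-1,0$. So site $-2$ is free and $\xi_1^t(-2)-t\equiv j\pmod{p_1}$. By the choice of frames,
\[
\xi_1^{t+1}(i)-\xi_1^t(i)=x_i^t+x_i^{t+1}.
\]
Hence $\xi^t_1(-2)-t$ decreases by one after each time at which $-2$ is free, and it is constant otherwise. Only every $p_1$-th such time can satisfy the congruence. The times to be excluded therefore have upper density at most $p/(np_1)$, which is less than \eqref{eq:density} because $N_1\ge2$.
\end{proof}

For the rest of the argument assume $k\ge2$ and $p\ge3$. The words with $s(x)=k$ are the cyclic intervals $S_i=\{i,\dots,i+k-1\}$. Among the words with $s(x)=k-1$ are
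\[
X(a,r)=\{a,\dots,a+k-2\}\cup\{a+2k-2+r\}\qquad(0\le r\le p-1).
\]

\begin{lemma}\label{le:two}
There is a set $I\subset\{0,\dots,p-1\}$ containing $p-1$ with the following property for every $a$. Take the words $X(a,r)$ with $r\in I$. If $k$ is odd and $n$ is even, take also the words $X(a+1,r)$ with $r\in I$. Then each orbit with $s=k-1$ contains exactly one of the words taken.
\end{lemma}

\begin{proof}
If $k=2$, then $T$ acts on these words as the shift. The orbits are given by the distance $d$ between the two elements, where $2\le d\le n/2$. We take $r=0$ for $d=2$, and $r=n-2-d$ for $d\ge3$.

Let $s=k-1\ge2$. Then $N_1=2$ and $N_2=\dots=N_s=1$. By Proposition \ref{pr:led}(2), we can choose the frame so that $\nu_l=0$ for $1<l<s$, and then
\[
\nu_1(j)=\Bigl\lfloor\frac{j-u}{n-4}\Bigr\rfloor,\qquad \nu_s(j)=\Bigl\lfloor\frac{j-u'}{p}\Bigr\rfloor
\]
for unique integers $u,u'$. The remaining changes of frame have $a_2=\dots=a_s$. They change $(u,u')$ by the lattice generated by $(n-2,2)$ and $(2,n-2)$. The class of $(u,u')$ determines the word, and $T$ adds $(1,s)$ to it. The form $u'-su$ takes the values $2-2s^2-sp$ and $p$ on the two generators. Hence two words lie in the same orbit if and only if they have the same value of
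\[
\theta=u'-su \pmod e,\qquad e=\gcd(p,\,2s^2-2).
\]

Shifting a word by one site adds $(1,1)$ to $(u,u')$. Next fix $a$, and normalize $U_1(a-1)=0$ for $x=X(a,r)$. Then $x^{[1]}$ does not depend on $r$, and we give it the same frame for all $r$. The value $\nu_1(a-1)$ is also independent of $r$. The next jump of $\nu_1$ occurs between $a+2s+r-3$ and $a+2s+r-2$. So increasing $r$ by one adds $(1,0)$, and
\[
\theta(X(a,r))=\text{const}+(1-s)a-sr .
\]
Now $\gcd(s,e)=\gcd(s,p,2)$ equals $2$ if $k$ is odd and $n$ is even, and it equals $1$ otherwise. Take for $I$ the last $e/\gcd(s,e)$ values of $r$.
\end{proof}

Call $x$ \emph{active} if $s(x)$ is even and site $0$ is a closing bracket, or if $s(x)$ is odd and site $0$ is an opening bracket.

\begin{proposition}\label{pr:join}
There is a permutation $g$ of the words with $s\le k-1$ such that:
\begin{enumerate}
\item $x$ and $g(x)$ are disjoint for every $x$;
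\item each cycle of $g$ is a union of $T$-orbits, exactly one of which has $s=k-1$;
\item $g(x)=T(x)$ for every active $x$ with $s(x)=k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are five steps. Steps 1 and 2 describe the possible joins, and Step 3 chooses one for each orbit. Step 4 shows that the chosen joins are compatible, and Step 5 defines $g$.

\medskip\noindent\emph{Step 1.}
Let $z$ be a word with $k-1$ ones. For a free site $u$ of $z$, let $u^+$ be the next free site, and let $z+u$ be the word with $u$ changed to $1$. Then $T(z+u)=T(z)+u^+$. Therefore
\begin{equation}\label{eq:link}
z+u\ \text{ and }\ T(z+u')\ \text{ are disjoint unless }u\equiv(u')^+\pmod n .
\end{equation}
We call $\{z+u,z+u'\}$ a \emph{link} with \emph{base} $z$ if $u,u^+,u',(u')^+$ are distinct modulo $n$. The mirror image of a link is a link with the mirrored base.

\medskip\noindent\emph{Step 2.}
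We define links $\{x,\pi(x)\}$ for certain active words $x$. We state the rules for even $s=s(x)$. For odd $s$ we use their mirror images, so that left and right, and opening and closing brackets, are exchanged.

The \emph{main forest} of a word is its first forest of height $s$ that contains site $0$ or lies to the right of it. The \emph{next tree} is the first tree to the right of the main forest.

An active word $x$ has \emph{type I} if it has at least two nonempty forests. In this case $\pi(x)$ is obtained by erasing the root of the next tree and putting a root around the main forest. The next tree lies in a different forest, so this is a link.

An active word $x$ has \emph{type II} if a period of it reads $0^pF_-\tau F_+$, where $F_-\tau F_+$ is a forest, $\tau=1F_00$ is one of its trees, $F_+$ has height $s$, and one of the following holds:
\begin{itemize}
\item[(a)] $\tau$ has height at least $2$, and $F_-$ has height at most $1$;
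\item[(b)] $F_-$ is empty, $\tau=10$, and $\tau$ does not contain site $0$.
\end{itemize}
In this case we fix such a $\tau$ and replace the period by
\[
\pi(x)=0^{p-2}\,10\,F_-\,0\,F_0\,0\,F_+ .
\]
This is also a link, and $s(\pi(x))=s$. Since $p\ge3$, the word $F_+$ is a whole forest of $\pi(x)$. In case (a) it is the only forest of height $s$, and in case (b) it contains site $0$. So in both cases:
\begin{itemize}
\item[($*$)] The main forest of $\pi(x)$ is $F_+$, and its next tree is the new leaf. In particular $\pi(x)$ has at least two nonempty forests. Site $0$ is either a closing bracket of $\pi(x)$, or it is the free site immediately before $F_+$. The second possibility occurs only in case (a).
\end{itemize}

\medskip\noindent\emph{Step 3.}
Every orbit with $s\le k-2$ contains a word of type I or II. By mirror symmetry it suffices to find one satisfying the rules as stated. We have $N_1\ge2$, so we may take the word of Lemma \ref{le:visible}. Suppose that it has only one nonempty forest, and consider the tree of height $v$ given by the lemma. A tree of height $s$ comes later in the forest. This is clear if $v<s$. If $v=s$, it holds because there are $N_s\ge2$ trees of height $s$. If $v\ge2$, the first tree of height at least $2$ satisfies (a). If $v=1$, the first tree satisfies (b).

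In each orbit with $s\le k-2$ choose one word $x$, of type I if possible and of type II otherwise, and select the link $\{x,\pi(x)\}$. We call $x$ its \emph{lower end} and $\pi(x)$ its \emph{upper end}.

Give each orbit the triple $(s,N,\chi)$, where $\chi=1$ if it contains a word of type I and $\chi=0$ otherwise. The triple increases lexicographically from the lower end of a selected link to the upper end. Indeed, type I raises $s$ by one. Type II(a) preserves $s$ and raises $N$. Type II(b) preserves $s$ and $N$, and by ($*$) it raises $\chi$. So the selected links form an acyclic graph on the orbits with $s\le k-1$, and each component contains exactly one orbit with $s=k-1$.

\medskip\noindent\emph{Step 4.}
We show that two selected links with a common vertex $y$ have the same base. By mirror symmetry assume that $s(y)$ is even. At most one selected link has $y$ as its lower end.

Suppose first that $y$ is the upper end of a link of type I, with lower end $x$. Then $y$ has only one tree of height $s(y)$, and the base is obtained by erasing its root. Since $s(x)$ is odd, site $0$ is an opening bracket of $x$. In $y$ it is an opening bracket or free. Thus $y$ is not active and cannot be a lower end. If site $0$ is free in $y$, then it opened the erased root, and the forest following it has height less than $s(y)$. So by ($*$), $y$ is not the upper end of a link of type II. Hence the other link is also of type I with upper end $y$, and it has the same base.

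Otherwise $y$ is the upper end of a link of type II. The other link is either of the same kind, or it has lower end $y$. In the latter case it has type I by ($*$). For each of these links, the base is obtained from $y$ by erasing the root of its next tree.

\medskip\noindent\emph{Step 5.}
Now regard the selected links as edges on the set of words. By Step 4, each component with at least one edge has the form $\{z+u:u\in Z\}$, where $Z$ is a set of free sites of one word $z$. Let $\sigma$ send $z+u$ to $z+u'$, where $u'$ is the next element of $Z$ in cyclic order, and let $\sigma$ fix all other words. Put $g=T\sigma$.

The exceptional case of \eqref{eq:link} would force $Z=\{u',(u')^+\}$, which is impossible because the component contains a link. This proves (1). Multiplying a permutation by a cycle whose points lie in different cycles of that permutation merges these cycles and leaves the others unchanged. By Step 3 this applies to the cycles of $\sigma$ one after another, which proves (2). Finally, a word with $s=k-1$ can occur in a selected link only as the upper end of a link of type I. Such words are not active, which proves (3).
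\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $k=1$ the graph is complete. The symmetric group acts transitively on the ordered pairs of $k$-subsets with a given intersection size. So it suffices to find, for each $1\le\delta\le k$, a Hamilton path whose ends have $k-\delta$ common elements. For $p=1$ and $p=2$ this is done in Propositions \ref{pr:odd} and \ref{pr:even}. Let $p\ge3$ and $h=\lfloor n/2\rfloor$.

We first construct a path through the intervals. Put $A_i=S_i$ and $B_i=S_{i+h}$ for $0\le i<h$. Then $A_i$ and $B_{i'}$ are disjoint whenever $|i-i'|\le1$. Given $0\le j<h$, follow $A_j,B_{j+1},A_{j+2},\dots$ up to index $h-1$. Pass to the other vertex of index $h-1$, and return to $B_j$ through the unused vertices in decreasing order of index. Continue with
\[
A_{j-1},B_{j-1},A_{j-2},B_{j-2},\dots,A_0,B_0,
\]
and end with $S_{n-1}$ if $n$ is odd. This path visits every interval once.

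If $n$ is even, take $j=h-\delta\ge2$. The ends are $S_{h-\delta}$ and $S_h$, and the path contains the edges $S_0S_h$ and $S_1S_{1+h}$. If $n$ is odd, take $j=\delta-1$. The ends are $S_{\delta-1}$ and $S_{-1}$, and the path contains the edge $S_hS_{2h}$. In both cases the ends have $k-\delta$ common elements.

Let $a_0=-1$ if $k$ is even, and $a_0=-k$ if $k$ is odd. For $k\ge3$, all words $X(a_0,r)$ and $X(a_0+1,r)$ are active, so $g$ agrees with $T$ on them. For $k=2$ no links were selected, and $g=T$. Rotate the path so that it contains the edge $S_{a-1}S_{a-1+h}$ for $a=a_0$, and also for $a=a_0+1$ if $n$ is even.

Write the set $I$ of Lemma \ref{le:two} as $r_1<\dots<r_m=p-1$, and put $X_i=X(a,r_i)$. For $a=a_0$, and also for $a=a_0+1$ if $k$ is odd and $n$ is even, replace the edge $S_{a-1}S_{a-1+h}$ by
\[
S_{a-1},\ T(X_1),\dots,X_1,\ T(X_2),\dots,X_2,\ \dots,\ T(X_m),\dots,X_m,\ S_{a-1+h}.
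\]
Here each segment $T(X_i),\dots,X_i$ runs once around a cycle of $g$. We check the new edges, using
\[
T(X(a,r))=\{a+k-1,\dots,a+2k-3\}\cup\{a+2k-1+r\}.
\]
This set avoids $S_{a-1}$ because $r\le p-1$, and it avoids $X(a,r')$ for $r'<r$. The set $X_m=\{a,\dots,a+k-2\}\cup\{a+n-3\}$ avoids $S_{a-1+h}$ because $k\le h\le k+p-2$.

By Lemma \ref{le:two} and Proposition \ref{pr:join}, each cycle of $g$ has been inserted exactly once. We have obtained a Hamilton path with the required ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:johnson}]
We use induction on $n$, with the decomposition of \cite{CL,MMN}. If $t=0$, the graph is $K(n,k)$. If $n=2k-t$, complementation identifies it with $K(n,k-t)$. So assume $t\ge1$ and $n>2k-t$.

Given distinct vertices $x,y$, choose $c\in x\setminus y$. The vertices containing $c$ induce $H_1\cong J(n-1,k-1,t-1)$, and the others induce $H_0\cong J(n-1,k,t)$. Both parameter triples satisfy the inequalities in the theorem. It suffices to find an edge $x'y'$ such that $H_1$ has a Hamilton path from $x$ to $x'$, and $H_0$ has one from $y'$ to $y$.

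Each vertex of $H_1$ has $\binom{k-1}{t}\binom{n-k}{k-t}\ge2$ neighbours in $H_0$. Each vertex of $H_0$ has $\binom kt\binom{n-k-1}{k-t-1}\ge2$ neighbours in $H_1$. If $H_0$ is not the Petersen graph, take any Hamilton path of $H_1$ starting at $x$, and then a neighbour $y'\ne y$ of its end $x'$. If $H_1$ is not the Petersen graph, argue symmetrically. If both are, then $(n,k,t)=(6,3,1)$. Now $x'$ has six neighbours in $H_0$, so one of them is neither equal nor adjacent to $y$.
\end{proof}

\section{Summary}\label{sec:sum}
We have shown that the Petersen graph is the only connected Kneser graph that is not Hamilton-connected, and likewise for generalized Johnson graphs. For $n\ge2k+3$ the proof rests on the local energy distribution. It provides the frequency comparison of Lemma \ref{le:visible}, which attaches each orbit with $s\le k-2$ to a higher one, and the orbit invariant of Lemma \ref{le:two}, which lets us insert all these orbits into a path through the $n$ intervals. We have not considered the corresponding question for bipartite Kneser graphs, where the two ends must lie in opposite classes.

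\appendix
\section{The graphs $K(2k+1,k)$}\label{app:odd}
Words in this appendix are finite. Write $\bar w$ for the complement of $w$, and $w^*$ for the reverse of $\bar w$. Let $G_m$ be the subgraph of the $2m$-cube induced by the words of weight $m$ or $m+1$. Adding the edges $\{w,\bar w\}$ for $w$ of weight $m$ gives $K(2m+1,m)$. Here a word $w$ of weight $m$ stands for the subset $w0$, and a word of weight $m+1$ stands for $\bar w1$.

Let $\mathcal D_m$ be the set of Dyck words of length $2m$. Define $\rho(\emptyset)$ to be the empty sequence, and for Dyck words $u,v$ put
\[
\rho(1u0v)=\bigl(|u|+2,\ \ |u|+2-\rho(u^*),\ \ 1,\ \ |u|+2+\rho(v)\bigr),
\]
where the arithmetic is entrywise. Starting from $x\in\mathcal D_m$ and flipping the positions in the order $\rho(x)$ gives a path $P(x)$ from $x$ to $\bar x$. We use the following result of \cite{MSW}, in the form given in \cite{MNW}: \emph{the paths $P(x)$, $x\in\mathcal D_m$, partition the vertices of $G_m$.} The edge $\{x,\bar x\}$ closes $P(x)$ to a cycle $C(x)$. We write $(x,i)$ for the edge of $P(x)$ that flips position $i$.

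For a Dyck word $y$, the operations $x\mapsto yx$, $x\mapsto xy$ and $x\mapsto1x^*0$ are accompanied by the graph embeddings $w\mapsto\bar yw$, $w\mapsto wy$ and $w\mapsto1w^*1$. By the recursion for $\rho$, these embeddings send $(x,i)$ to $(yx,|y|+i)$, $(xy,i)$ and $(1x^*0,|x|+2-i)$ respectively.

A \emph{switch} is a cycle of $G_m$ in which every second edge lies on one of the paths, these paths being different. The embeddings send switches to switches, and we denote the images by applying the operation to the name of the switch. We need the following switches from \cite{MNW}, where $w$ is any Dyck word. For each we list the path edges and then the vertices, so that it can be checked from the definition of $\rho$.
\[
\begin{array}{ll}
\alpha(w):&(1w11000,|w|+5),\ (1w10010,|w|+2),\ (1w10100,|w|+6);\\
&1w00101,\ 1w00111,\ 1w00110,\ 1w10110,\ 1w10100,\ 1w10101.\\[1mm]
\beta:&(111000,6),\ (101100,5),\ (101010,1);\\
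&111000,\ 111001,\ 011001,\ 011011,\ 011010,\ 111010.\\[1mm]
\gamma:&(11001100,2),\ (11101000,6),\ (11011000,8);\\
&11011100,\ 10011100,\ 10011101,\ 10011001,\ 11011001,\ 11011000.\\[1mm]
\delta:&(111000,6),\ (110100,5),\ (101100,3),\ (101010,1);\\
&111000,\ 111001,\ 110001,\ 110011,\ 010011,\ 011011,\ 011010,\ 111010.
\end{array}
\]
A family of switches is \emph{admissible} if it uses no path edge twice, and the bipartite incidence graph between its switches and the Dyck words is acyclic. Taking symmetric differences with the switches one at a time then merges the cycles $C(x)$ in each component into a single cycle. All unused edges of the $C(x)$ remain.

Let $\mathcal D^+_m$ be the set of words in $\mathcal D_m$ that begin with $11$. Put $c_m=1100(10)^{m-2}$ and $d_m=(10)^m$. The next lemma follows the spanning tree construction of \cite{MNW}. We include its proof because we must know that certain edges are unused.

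\begin{lemma}\label{le:trees}
There are admissible families with the following properties.
\begin{enumerate}
\item For $m\ge2$, $\mathcal F_m$ has $\mathcal D_m^+$ as a component, involves no other words, and uses no edge $(x,1)$.
\item For $m\ge2$, $\mathcal S_m$ divides $\mathcal D_m$ into two components, one containing $c_m$ and the other $d_m$. It does not use $(c_m,1)$, $(c_m,3)$ or $(d_m,2)$.
\item For $m\ne2$, $\mathcal T_m$ connects $\mathcal D_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T_0$, $\mathcal T_1$, $\mathcal F_2$ and $\mathcal S_2$ be empty, and proceed by induction on $m\ge3$.

(1) For $m=4$ take $\{\alpha(\emptyset)10,\ \alpha(10),\ 1\beta^*0,\ \gamma\}$. These four switches connect the nine words of $\mathcal D_4^+$. The words occurring twice are $11010010$, $11010100$ and $11011000$, with the pairs of indices $(6,4)$, $(8,7)$ and $(7,8)$.

For $m\ne4$, start with $1100\,\mathcal T_{m-2}$. For $j=3,\dots,m$ in turn and each $v\in\mathcal D_{m-j}$, add the family $1\mathcal S_{j-1}^*0v$ and the switch $\alpha((10)^{j-3})v$. The path edges of this switch are
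\[
(1c_{j-1}^*0v,\,2j-1),\qquad(1d_{j-1}0v,\,2j),\qquad(1d_{j-2}010v,\,2j-4).
\]
So it joins the two components of $1\mathcal D_{j-1}0v$ to the part already connected. The first edge is the image of the unused edge $(c_{j-1},1)$. The second lies outside the image of $P(d_{j-1})$. The third is the image of the unused edge $(d_{j-2},2)$ if $j\ge4$, and its index lies in the prefix $1100$ if $j=3$. Two of the added switches $\alpha$ can share a word only as the second word of one and the third word of the other, and then the indices differ by two. Hence $\mathcal F_m$ is admissible, and the index $1$ never occurs.

In both constructions, the word $111000(10)^{m-3}$ occurs only with index $5$, and $c_m$ occurs only with index $2$ or with indices greater than $4$.

(2) Take $\mathcal S_3=\{\delta\}$, and $\mathcal S_m=\mathcal F_m\cup10\,\mathcal T_{m-1}$ for $m\ge4$. The three stated edges are unused.

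(3) Take $\mathcal T_m=\mathcal F_m\cup10\,\mathcal S_{m-1}\cup\{\beta(10)^{m-3}\}$. The last switch uses $(111000(10)^{m-3},6)$, the image of $(c_{m-1},3)$, and $(d_m,1)$. These edges are unused and lie in the three different components.
\end{proof}

It remains to cross the components by a path whose edges alternately lie on and off the cycles. The same general device is used for the middle levels graph in \cite{GMM}.

\begin{proposition}\label{pr:odd}
Let $k\ge2$, $0\le j\le k-1$ and $(k,j)\ne(2,0)$. Then $K(2k+1,k)$ has a Hamilton path whose ends have $j$ common elements.
\end{proposition}

\begin{proof}
Put $x_0=(10)^k$, and for $1\le i\le k-1$ put
\[
x_i=(10)^{i-1}1(10)^{k-i}0,\qquad y_i=(01)^{i-1}1(01)^{k-i}1 .
\]
The last edge of $P(x_i)$ is $(x_i,2i-1)=\{y_i,\bar x_i\}$. Moreover $x_0$ is adjacent to $y_1$, and $\bar x_i$ is adjacent to $y_{i+1}$.

Suppose $j\ne k-2$. Apply the families $(10)^{i-1}\mathcal F_{k-i+1}$ for $1\le i\le j$, together with $(10)^j\mathcal T_{k-j}$. We obtain $j+1$ disjoint cycles covering the graph. By Lemma \ref{le:trees}, the edges $\{\bar x_0,x_0\}$ and $\{y_i,\bar x_i\}$, $1\le i\le j$, remain, one on each cycle. Delete them. If $j\ge1$, add $\{x_0,y_1\}$ and the edges $\{\bar x_i,y_{i+1}\}$ for $1\le i<j$. The result is a Hamilton path starting at $\bar x_0=(01)^k$. It ends at $x_0$ if $j=0$, and otherwise at $\bar x_j=(01)^{j-1}00(10)^{k-j-1}11$. The ends have $j$ common ones.

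For $j=k-2$ we have $k\ge3$. Apply $(10)^{i-1}\mathcal F_{k-i+1}$ for $1\le i\le k-3$, together with the single switch $(10)^{k-3}\beta$. The same procedure gives a path from $\bar x_0$ to $\bar x_{k-2}=(01)^{k-3}001011$ that misses only the cycle $C((10)^{k-3}110010)$. This cycle contains the edge from $(01)^{k-3}001111$ to $(01)^{k-3}001110$. Enter the cycle at the first of these vertices and go around it to the second. The new end has $k-2$ ones in common with $\bar x_0$.
\end{proof}

\section{The graphs $K(2k+2,k)$}\label{app:even}
Let $k\ge2$. As in \cite{Jo}, divide the ground set into $k+1$ pairs. A bar now denotes the partner of an element, or the set of partners of a set. The \emph{layer} $L_j$, $0\le j\le k/2$, consists of the vertices that contain exactly $j$ full pairs. Such a vertex avoids $j+1$ pairs and splits the other $r=k-2j$.

An edge of the graph leaves two elements uncovered. Call it \emph{plain} if they form a pair. Plain edges stay within a layer, and the permutations preserving the pairing act transitively on the plain edges of each layer. The other edges within a layer are called \emph{crossed}. In a crossed edge, one uncovered element has its partner in one end and the other has its partner in the other end, since both ends split equally many pairs.

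The components formed by the plain edges are called \emph{cells}. If $r=0$, the layer is a single cell isomorphic to $K(2j+1,j)$. If $r\ge1$, a cell is determined by a set $\omega$ of $r$ elements from different pairs, up to replacing $\omega$ by $\bar\omega$. Its edges are $\{\omega\cup X,\bar\omega\cup Y\}$, where $X$ and $Y$ are disjoint unions of $j$ of the other $2j+1$ pairs. Sending $\omega\cup X$ to $X$, and $\bar\omega\cup Y$ to the complement of $Y$ among these pairs, identifies the cell with the graph induced by the two middle levels of the $(2j+1)$-cube. By M\"utze's theorem \cite{Mu1}, \emph{this graph has a Hamilton cycle for every $j\ge1$.}

By symmetry, such a cycle can be chosen through any given edge of the cell. It flips each coordinate at least twice, so each of the $2j+1$ pairs is uncovered on at least two of its edges.

\begin{lemma}\label{le:layer}
If $j\ge1$ and $r\ge1$, then $L_j$ has a Hamilton cycle with a crossed edge and at least two plain edges.
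\end{lemma}

\begin{proof}
A set $\zeta$ of $r+1$ elements from different pairs defines a \emph{bundle}, consisting of the cells of the sets $\zeta-q$ for $q\in\zeta$. The sets $\zeta$ and $\bar\zeta$ define the same bundle. Let $C=\zeta\cup X$ and $C'=\bar\zeta\cup Y$ be complementary $(k+1)$-sets, where $X$ and $Y$ are unions of pairs. Then
\[
e_q=\{C-q,\ C'-\bar q\}
\]
is an edge of the cell of $\zeta-q$. Every edge of this cell with uncovered pair $\{q,\bar q\}$ has this form for suitable $X,Y$. Each $C-q$ is disjoint from each $C'-\bar q'$. Therefore several disjoint cycles, each containing one of the edges $e_q$, can be merged by deleting these edges and adding crossed edges.

Start with a Hamilton cycle of one cell. Any two cells are connected by a chain of bundles, since an element of $\omega$ can be replaced by either element of an unused pair. So, while some cell has not been reached, some bundle contains both a reached cell and an unreached cell. In the reached cell choose a remaining cycle edge of the form $e_q$. One exists: there were at least two edges with that uncovered pair, only one other bundle uses that pair in this cell, and each bundle is treated at most once. In all unreached cells of the bundle choose Hamilton cycles through the corresponding edges $e_{q'}$, and merge.

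At the end we have a Hamilton cycle of $L_j$ with crossed edges. A cell reached in the last step retains at least five plain edges.
\end{proof}

\begin{proposition}\label{pr:even}
For $k\ge2$ and $0\le i\le k-1$, the graph $K(2k+2,k)$ has a Hamilton path whose ends have $i$ common elements.
\end{proposition}

\begin{proof}
Put $L_{\ge j}=L_j\cup L_{j+1}\cup\cdots$. We first show how to join layers. Let $\{A,B\}$ be a crossed edge of $L_j$, where $r\ge2$. Add to each end the uncovered element whose partner it contains. This gives complementary sets $C\supset A$ and $C'\supset B$, each with $j+1$ full pairs and $r-1\ge1$ split pairs. For $q\in C$ in a split pair, $\{C-q,C'-\bar q\}$ is a plain edge of $L_{j+1}$, and its ends are adjacent to $B$ and $A$ respectively. Hence any Hamilton cycle of $L_{\ge j+1}$ with a plain edge in $L_{j+1}$ can be moved by a symmetry and inserted in place of $\{A,B\}$.

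It follows by downward induction that $L_{\ge1}$ has a Hamilton cycle with a plain edge in $L_1$. The induction step uses Lemma \ref{le:layer}. For odd $k$, that lemma also treats the top layer. For even $k\ne4$, the top layer is a triangle or is Hamiltonian by Proposition \ref{pr:odd}. For $k=4$, the top layer $L_2$ is the Petersen graph. In this case take a plain edge $\{\omega\cup X,\bar\omega\cup Y\}$ of the cycle in $L_1$, with uncovered pair $Q$. Replace it by a Hamilton path of $L_2$ between the nonadjacent vertices $Y\cup Q$ and $X\cup Q$. Another plain edge of $L_1$ remains.

It now suffices to find a Hamilton path of $L_0$ with the required ends. The cells of $L_0$ are single edges, so such a path contains a crossed edge, in place of which we insert $L_{\ge1}$.

Fix an element $\infty$. The transversals of the pairs that contain $\infty$ form a $k$-cube. For such a transversal $t$ and $q\in t$, let $c(t,q)$ be the cell $\{t-q,\bar t-\bar q\}$. To \emph{traverse it at $t$} means to go from $t-q$ to $\bar t-\bar q$. Different cells can be traversed at the same $t$ one after another, in any order. Each cell belongs to exactly two vertices of the cube. If $q\ne\infty$, these are the ends of a cube edge, and the two traversals coincide. If $q=\infty$, they are antipodal.

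Let $d\le k$ be the odd number in $\{i,i+1\}$. The $k$-cube has a Hamilton path between any two vertices at odd distance \cite{Ha}. Choose one, $t_1,\dots,t_M$, with ends at distance $d$. Take $q=\infty$ if $d=i$, and $q\in t_1\setminus t_M$ if $d=i+1$. The cells $c(t_1,q)$ and $c(t_M,\infty)$ are different, because $d<k$ in the first case. Assign every other cell that is not an edge of the chosen path to one of its two cube vertices, avoiding $t_1$.

Traverse $c(t_1,q)$ at $t_1$, and then the cell of the edge $t_1t_2$, unless it is the same cell. Continue with the cells assigned to $t_2$, the cell of $t_2t_3$, and so on. Finish with the cells assigned to $t_M$, followed by $c(t_M,\infty)$. This is a Hamilton path of $L_0$ from $t_1-q$ to $\bar t_M-\bar\infty$. The intersection of its ends is $(t_1\setminus t_M)\setminus\{q\}$, which has $i$ elements.
\end{proof}

\end{document}
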